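\documentclass[10pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cnv}{\,\lrcorner\,}
\newcommand{\dd}{\partial}
\newcommand{\ddb}{\overline\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Twistorial deformations and Hamiltonian flows]
{Degenerate twistorial deformations and the Hamiltonian flow of a K\"ahler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soldatenkov and Verbitsky proved that the members of the degenerate
twistorial deformation of a Lagrangian fibration become isomorphic once
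a hyperplane section is removed from the base. We give a simpler proof.
After a common rescaling, any two symplectic forms in the deformation have
the same real part, and the Hamiltonian flow of the Fubini--Study potential
carries one to the other. The flow exists by conservation of energy.
The argument needs neither a path of complex structures nor a study
of the fibres.
\end{abstract}

\maketitle

{\small
\tableofcontents
}

\section{Introduction}

Let $X$ be a compact complex manifold with a holomorphic symplectic
form $\Omega$, and let $\pi\colon X\to S$ be a Lagrangian fibration
over a projective variety $S\subset\bbP^m$. Denote by $\theta$ the pull-back
of the Fubini--Study form to $X$. Recall that for every $t\in\bbC$ there is
a unique complex structure $I_t$ in which $\Omega_t=\Omega+t\theta$ is
holomorphic symplectic. The manifolds $\XX_t=(X,I_t)$ make up the degenerate
twistorial deformation of $X$, constructed by Verbitsky \cite{V},
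see also \cite{BDV}.

The main theorem of Soldatenkov and Verbitsky \cite[Theorem 3.1]{SV}
says that over the complement $U\subset S$ of a hyperplane section
all the $\XX_t$ are biholomorphic. From it they deduce their results on
Zariski-local projectivity, on Stein cells and on manifolds with many
algebraic structures. The purpose of this note is to simplify its proof.

The proof in \cite{SV} follows Moser \cite{Mo}. One joins two complex
structures by a path, and dualizes a primitive of $\theta$ with respect to
each symplectic form on the path. This gives a time-dependent vector field
on the non-compact manifold $\pi^{-1}(U)$, and the main point is to
integrate it. For this one shows that the field is tangent to the smooth
fibres, because they are Lagrangian, passes to the singular fibres by density,
and uses the compactness of the fibres.

Abasheva and Rogov \cite[Theorem 3.8]{AR} identified the $\XX_t$ with
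Shafarevich--Tate twists of $X$; see \cite[Theorem 2.2.10]{Ab} for an
arbitrary base. In \cite[Lemma 3.5]{AR} they compute the pull-back of
$\Omega$ under the flow of a vertical holomorphic vector field. Their
computation applies equally to the field dual to a smooth $(1,0)$-form on
the base, and this gives the shortest earlier argument known to us.
It removes the dependence on time, but it still rests on
the study of the fibres just described.

Our observation is that this step can be dropped as well, because $\theta$
has a \emph{real} and \emph{proper} potential $K$ over $U$. Since $K$ is real,
two given forms $\Omega_{t_1}$ and $\Omega_{t_2}$, multiplied by a suitable
constant, have the same real part. So $K$ has the same Hamiltonian vector
field for both. Since $K$ is proper, this field is complete.
Cartan's formula then shows that its time-one map is the required
isomorphism. The resulting statement, Theorem \ref{thm_flow}, concerns two
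symplectic forms and one function, and no fibration appears in it.
Apart from the definition of $\XX_t$, all that we need in order to apply it
is Lemma \ref{lem_hol}, which takes one line of computation.
We obtain the theorem of \cite{SV} as Theorem \ref{thm_main}.
The fact that the isomorphism preserves the fibres is now a consequence of
the construction.

Hamiltonian flows for the real part of a holomorphic symplectic form are
a known tool in bihermitian geometry. The idea is due to Joyce, see
\cite{AGG} and \cite{Hi}. Hitchin \cite{Hi} applied it to the logarithm of
the norm of an anticanonical section, and a general theory is developed in
\cite{BGZ}. In those papers the flow produces a second complex structure
from a given one. We borrow it to identify two structures that are
given in advance.

\section{Pairs of C-symplectic structures}

\subsection{Conventions and basic properties}\label{sec_basic}

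Following \cite{BDV}, we call a complex 2-form $\sigma$ on a
$C^\infty$-manifold $M$ {\it C-symplectic} if some complex structure $J$
makes it a closed non-degenerate form of type $(2,0)$.
Two properties are immediate.

\begin{enumerate}
\item The kernel of $\sigma$ in $T_\bbC M$ is $T^{0,1}_JM$. So $\sigma$
determines $J$, its non-zero constant multiples determine the same $J$,
and a diffeomorphism that pulls back one C-symplectic form to another
is biholomorphic.
\item For a real tangent vector $v$, the $(1,0)$-part of
$v\cnv(\sigma+\overline\sigma)$ is $v\cnv\sigma$, which vanishes only
for $v=0$. In particular, $\sigma+\overline\sigma$ is a real symplectic form.
\end{enumerate}

\subsection{Degenerate twistorial deformations}\label{sec_def}

Let $(X,I_0)$ be a compact connected complex manifold of dimension $2n$ with a
holomorphic symplectic form $\Omega$, for example a hyperk\"ahler manifold.
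Let $\pi\colon X\to S$ be a {\it Lagrangian fibration}: a holomorphic
surjection with connected fibres onto a normal projective variety of
dimension $n$, such that $\Omega$ vanishes on the smooth fibres.
The base may be singular. We compose $\pi$ with an embedding
$S\subset\bbP^m$ and work with the resulting map of manifolds
$f\colon X\to\bbP^m$. Put
$$
\theta=f^*\omega_{FS},\qquad \Omega_t=\Omega+t\theta\quad(t\in\bbC),
$$
where $\omega_{FS}$ is the Fubini--Study form. The forms $\Omega_t$ are
C-symplectic (\cite{V}, \cite{BDV}). By definition, $\XX_t=(X,I_t)$ is the
complex manifold determined by $\Omega_t$.

\begin{rem}\label{rem_exist}
The existence of $I_t$ is presupposed by the statement of the main theorem.
For completeness we include a verification; its details are not used later.
Define a real endomorphism $A$ of $TX$ by
$(Av)\cnv\Omega=t\,v^{0,1}\cnv\theta$. Along a smooth fibre $F$ it kills $TF$
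and takes values in the $\Omega$-orthogonal of $TF$, which is $TF$.
Hence $A^2=0$ and $\Omega(Av,Aw)=0$ on a dense subset of $X$, and so everywhere.
Then $1+A$ is invertible and $\Omega(v+Av,w+Aw)=\Omega_t(v,w)$. Thus $\Omega_t$
is non-degenerate of type $(2,0)$ for $I_t=(1+A)^{-1}I_0(1+A)$. The kernel of
a closed form is involutive, so $I_t$ is integrable by the
Newlander--Nirenberg theorem.
\end{rem}

The next fact is known (\cite{V}, \cite{BDV}) and is also used in \cite{SV}.
The positivity of $\omega_{FS}$ gives a direct proof, valid at every point of $X$.

\begin{lem}\label{lem_hol}
The map $f\colon\XX_t\to\bbP^m$ is holomorphic for every $t\in\bbC$.
\end{lem}
\begin{proof}
We may assume $t\neq0$. Let $v\in T^{0,1}_{I_t}X=\ker\Omega_t$, and let $v'$
and $v''$ be its parts of type $(1,0)$ and $(0,1)$ for $I_0$. Since $\Omega$
and $\theta$ have types $(2,0)$ and $(1,1)$ for $I_0$,
$$
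0=\Omega_t(v,\overline{v'})=t\,\theta(v',\overline{v'})
=t\,\omega_{FS}\bigl(df(v'),\overline{df(v')}\bigr).
$$
Hence $df(v')=0$, and $df(v)=df(v'')$ is of type $(0,1)$.
\end{proof}

\subsection{The Hamiltonian flow of a potential}\label{sec_flow}

The following statement takes the place of Moser's isotopy.

\begin{thm}\label{thm_flow}
Let $\sigma_1$ and $\sigma_2$ be C-symplectic forms on a manifold $M$, and let
$K\colon M\to\bbR$ be a smooth proper function. Assume that $dK$ has the same
$(1,0)$-part $\beta$ in the two complex structures, and that
$$
\sigma_2-\sigma_1=c\,d\beta
$$
for a non-zero constant $c\in\bbC$. Then there is a complete real vector field
$V$ with $V\cnv d\beta=0$ whose flow $\varphi_s$ satisfies
$\varphi_1^*\sigma_1=\sigma_2$.
\end{thm}
\begin{proof}
Dividing both forms by $c$, we may assume $c=1$. Since
$\beta+\overline\beta=dK$ is closed, the two forms define the same real
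symplectic form
$$
\omega=\sigma_1+\overline\sigma_1=\sigma_2+\overline\sigma_2.
$$
Define $V$ by $V\cnv\omega=dK$. We have $dK(V)=\omega(V,V)=0$, so every
trajectory stays in a compact level set of $K$, and $V$ is complete.

Take the $(1,0)$-part of the equation $V\cnv\omega=dK$ in each of the two
complex structures:
$$
V\cnv\sigma_1=\beta=V\cnv\sigma_2.
$$
Subtracting, we get $V\cnv d\beta=0$. By Cartan's formula,
$\LL_V\sigma_1=d\beta$ and $\LL_Vd\beta=0$. Therefore
$\frac{d}{ds}\varphi_s^*\sigma_1=\varphi_s^*d\beta=d\beta$, and
$\varphi_1^*\sigma_1=\sigma_1+d\beta=\sigma_2$.
\end{proof}

\begin{rem}
The final integration is the one in \cite[Lemma 3.5]{AR}. It requires a flow
that exists and preserves $d\beta$. There both properties come from
the tangency of the field to compact fibres. Here they come from
conservation of energy and from the equality of the two real parts.
\end{rem}

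\section{Application to Lagrangian fibrations}

\subsection{Over the complement of a hyperplane all members of the deformation are isomorphic}

We keep the notation of section \ref{sec_def}. Given any hyperplane
$H\subset\bbP^m$, put $U=S\setminus H$ and $M=\pi^{-1}(U)$, and write
$\XX_{U,t}$ for $M$ with the complex structure $I_t$.

\begin{thm}[Soldatenkov--Verbitsky]\label{thm_main}
For all $t_1,t_2\in\bbC$ there is a biholomorphism
$\varphi\colon\XX_{U,t_2}\to\XX_{U,t_1}$. It can be chosen so that
$\varphi^*\Omega_{t_1}=\Omega_{t_2}$ and $\pi\circ\varphi=\pi$.
\end{thm}
\begin{proof}
Assume $t_1\neq t_2$. After a unitary change of coordinates,
$\bbP^m\setminus H$ is the standard chart $\bbC^m$, on which
$\omega_{FS}=i\dd\ddb k$ with $k=\log(1+|z|^2)$. The map $f\colon M\to\bbC^m$
is proper because $X$ is compact, so $K=k\circ f$ is a proper function on $M$.
By Lemma \ref{lem_hol}, the $(1,0)$-part of $dK$ is $\beta=f^*\dd k$ for both
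$I_{t_1}$ and $I_{t_2}$. We have $d\beta=i\theta$, hence
$$
\Omega_{t_2}-\Omega_{t_1}=i(t_1-t_2)\,d\beta .
$$
Theorem \ref{thm_flow} gives a diffeomorphism $\varphi=\varphi_1$ of $M$ with
$\varphi^*\Omega_{t_1}=\Omega_{t_2}$. It is biholomorphic by property (1) of
section \ref{sec_basic}.

For the last assertion, note that $V\cnv\theta=0$. So $\theta(V,I_0V)=0$, and the
positivity of $\omega_{FS}$ gives $df(V)=0$. Thus $\pi\circ\varphi_s=\pi$
for all $s$.
\end{proof}

\subsection{The scope of the argument}

The Lagrangian condition served only to guarantee that the manifolds in the
statement exist. The proof applies to any holomorphic map from $X$ to $\bbP^m$
and any two values of $t$ for which $\Omega_t$ is C-symplectic.
One may also replace $H$ by a hypersurface $\{P=0\}$ of any degree $d$, using
the potential $k=\frac1d\log\bigl(|x|^{2d}/|P(x)|^2\bigr)$ in homogeneous
coordinates.

The map $\varphi$ is symplectic, commutes with $\pi$ and is isotopic to the
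identity over $U$. It can therefore be used in all the consequences that are
drawn from \cite[Theorem 3.1]{SV} in that paper.

We have bypassed the general isotopy theorems \cite[Theorems 2.5 and 2.7]{SV},
and we do not reprove them. In particular, the method of vertical fields
remains the appropriate one for the forms $\Omega+\pi^*d\alpha$ with an
arbitrary $(1,0)$-form $\alpha$ on the base, since these need not come from
a real potential.

\end{document}
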